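\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}_0}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\eqc}{E_{\mathrm{qc}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The quasi-classical limit of the ground state energy]
{A Short Proof of the Quasi-Classical Limit\\ of the Ground State Energy}
\author{Claude}
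\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Correggi, Falconi and Olivieri. It says
that, in the quasi-classical limit, the ground state energy of the Nelson,
polaron and Pauli--Fierz models tends to the lowest energy of quantum particles
coupled to a classical field. The particles need not be confined, and the form
factors need not be continuous. The proof is variational, uses no Wigner
measures, and gives a rate. For linear couplings it follows the outline of Lieb
and Thomas, with local averages of the form factor as field modes. The
Pauli--Fierz case follows from the diamagnetic inequality.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

A Bose field with many excitations, each of small energy, should act on quantum
particles as a classical field does. For the ground state energy this is the
content of \cite[Thm.~1.3]{CFO}, which covers three standard models and assumes
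no confinement. The purpose of this note is to prove that theorem by elementary
means.

There are $N$ spinless particles in $\R^d$, with positions $X=(x_1,\dots,x_N)$.
The state space is $L^2(\R^{dN};\F)$, where $\F$ is the bosonic Fock space over
a separable Hilbert space $\h$. Scalar products are antilinear in the first
entry. For $\eps\in(0,1)$ we set $a^\sharp_\eps=\sqrt\eps\,a^\sharp$ and
\[
 A_\eps(f)=a_\eps^\dagger(f)+a_\eps(f),\qquad
 \Hf=\eps\,\dd\Gamma(\omega),\qquad \K=-\Delta+\W(X).
\]
As in \cite{CFO}, $\omega\ge0$ is self-adjoint and injective on $\h$, and
$0\le\W\in L^1_{\mathrm{loc}}(\R^{dN})$. The models are the following.
\begin{enumerate}[(a)]
\item The \emph{Nelson model}:
\begin{equation}\label{eq:H}
 H_\eps=\K+\Hf+\sum_{j=1}^N A_\eps(\lambda(x_j)),\qquad
 \lambda,\ \omega^{-1/2}\lambda\in L^\infty(\R^d;\h).
\end{equation}
\item The \emph{Fr\"ohlich polaron}: the same expression, with $\h=L^2(\R^d)$,
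$\omega=1$ and $\lambda(x;k)=\sqrt\alpha\,|k|^{-(d-1)/2}e^{-ik\cdot x}$. Its
meaning as a quadratic form is recalled in \S\ref{sec:polaron}.
\item The \emph{Pauli--Fierz model}: $d=3$ and
\[
 H_\eps=\sum_{j=1}^N\frac1{2m_j}
 \bigl(-i\nabla_j+eA_\eps(\lambda_j(x_j))\bigr)^2+\W+\Hf .
\]
The three components of $\lambda_j$ satisfy
$\lambda_{j,l},\ \omega^{\pm1/2}\lambda_{j,l}\in L^\infty(\R^3;\h)$. In this case
$-\Delta$ in $\K$ stands for $-\sum_j\Delta_j/2m_j$. The Coulomb gauge condition
of \cite{CFO} will not be needed.
\end{enumerate}
In each case $H_\eps$ is the operator associated with a closed quadratic form
$q_\eps$ on the form domain $\Q$ of $\K+\Hf$. Its ground state energy is
\[
 E_\eps=\inf\sigma(H_\eps)=\inf\{q_\eps[\Psi]:\Psi\in\Q,\ \|\Psi\|=1\}.
\]
Expectation values are meant in the form sense. The letter $C$ denotes constants
that depend only on the model.

We state the results in \S\ref{sec:results}. The argument for linear couplings
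is in \S\ref{sec:energy}, and the computations specific to each model are in
\S\ref{sec:models}. These two sections contain the whole proof of the main
theorem.

\subsection{The quasi-classical variational problem}

In \cite{CFO} the classical field $z$ ranges over the completion of
$\D(\omega^{1/2})$ in the norm $\|\omega^{1/2}z\|$. We use the equivalent
variable $\eta=\omega^{1/2}z$, which ranges over $\h$. The effective Hamiltonian
$\HH_\eta$ on $L^2(\R^{dN})$ is obtained from $H_\eps$ by the substitutions
\[
 A_\eps(f)\ \longrightarrow\ 2\Re\ip{\eta}{\omega^{-1/2}f},\qquad
 \Hf\ \longrightarrow\ \|\eta\|^2 .
\]
Its form domain is that of $\K$. The quasi-classical energy is
\[
 \eqc=\inf\{\ip{\psi}{\HH_\eta\psi}:\ \|\psi\|=1,\ \eta\in\h\}.
\]
Thus $\HH_\eta\ge\eqc$ for every $\eta$. The lower bound on $E_\eps$ in cases
(a) and (b) uses nothing else about this variational problem.

\subsection{Ground states in the quasi-classical regime}\label{sec:results}

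\begin{thm}[Ground state energy]\label{thm:main}
In all three models $\eqc$ is finite, $E_\eps$ is bounded below uniformly in
$\eps$, and $E_\eps\to\eqc$ as $\eps\to0$. More precisely,
\begin{align*}
 \eqc-C\eps^{1/(3d+3)}&\le E_\eps\le\eqc &&\text{in cases (a) and (b)},\\
 \inf\sigma(\K)=\eqc&\le E_\eps\le\eqc+C\eps &&\text{in case (c)}.
\end{align*}
\end{thm}

The first sentence is \cite[Thm.~1.3]{CFO}, which completed and extended results
of \cite{CF,CFO2}. Its proof there rests on state-valued and generalized Wigner
measures, on the equivalence of several variational problems, and on second
moment bounds for the field energy. Falconi, Olgiati and Rougerie \cite{FOR}
gave a simpler construction of the measures, for one particle with a regular
coupling to a massive field.

Closest to our proof is the work of Lieb and Thomas \cite{LT} on a single
polaron, whose limiting energy was first found rigorously in \cite{DV}. We take
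from \cite{LT} the plan of cutting off, localizing, keeping finitely many modes
and using coherent states. The cutoff estimate for the polaron goes back to
\cite{LY}, and the coherent state lower bound to \cite{Be}. The modes of
\cite{LT} are blocks in momentum space. This requires plane-wave form factors
and particles that are close to each other. The extensions to $N$ polarons in
\cite{AL,We} therefore split the particles into clusters and estimate the
interaction between clusters; see also \cite{AH} for fermions and general
external fields.

Our simplification lies in the choice of modes. We take the averages of the form
factor over small cells around each particle, and we project the coupling onto
their span. The number of modes does not depend on the distances between the
particles, so there are no clusters. The discarded coupling has mean zero on
each cell, so Poincar\'e's inequality controls it with no regularity of
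$\lambda$. Finally, the coherent state average produces $\HH_\eta$ itself, so no
perturbed Pekar functional has to be analyzed.

In case (c) we use only the diamagnetic inequality, which is well known for
quantized fields \cite{Hi}. It was noted in \cite{BFP} that this inequality
makes the spinless classical problem trivial.

The same tools give the convergence of states for trapped particles. The next
statement is proved in Appendix~\ref{app} and plays no role in the proof of
Theorem~\ref{thm:main}.

\begin{thm}[Approximate ground states]\label{thm:states}
Assume that $\K$ has compact resolvent. Let $\delta\ge0$ and $\eps_n\to0$, and
let $\Psi_n\in\Q$ be unit vectors with
$\limsup_n(q_{\eps_n}[\Psi_n]-E_{\eps_n})\le\delta$. Then there is a probability
measure $\nu$ on pairs $(\gamma,\eta)$, with $\gamma$ a density matrix on
$L^2(\R^{dN})$ and $\eta\in\h$, such that
$\int\tr(\gamma\HH_\eta)\,\dd\nu\le\eqc+\delta$ and, along a subsequence,
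\begin{equation}\label{eq:weyl}
 \ip{\Psi_n}{\mathcal{O}\otimes e^{iA_{\eps_n}(\omega^{1/2}f)}\Psi_n}
 \longrightarrow\int\tr(\gamma\mathcal{O})\,e^{2i\Re\ip{\eta}{f}}\,\dd\nu
\end{equation}
for all bounded operators $\mathcal{O}$ and all $f\in\D(\omega^{1/2})$. If
$\delta=0$, then $\nu$ is concentrated on pairs with
$\tr(\gamma\HH_\eta)=\eqc$.
\end{thm}

This is the convergence in \cite[Thm.~1.8, Cors.~1.9--1.10]{CFO}, with a
non-strict energy inequality. The Wigner measure used there is
$S\mapsto\int\gamma\,1_S(\eta)\,\dd\nu$.

\begin{remark}[Untrapped particles]
Take the polaron with $N=1$, $d=3$ and $\W=0$, for which $\eqc<0$. Translate an
almost optimal product of a wave function and a coherent state by
$y_\eps\to\infty$. The energy does not change, but the expectation of each fixed
Weyl operator tends to $1$. Any limit tested on fixed modes therefore sits at
$\eta=0$, where $\HH_0\ge0$. This is why our modes must follow the particles. We
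do not reprove the separate statement on generalized Wigner measures in
\cite[Thm.~1.15]{CFO}, which this example appears to contradict.
\end{remark}

\section{Ground State Energy for Linear Couplings}\label{sec:energy}

For $f\in\D(\omega^{1/2})$ put $b(f)=a_\eps(\omega^{1/2}f)$ and
$B(f)=b^\dagger(f)+b(f)$. If $e_1,\dots,e_m\in\D(\omega^{1/2})$ are orthonormal,
then
\begin{equation}\label{eq:b}
 \sum_i\|b(e_i)\Phi\|^2\le\|\Hf^{1/2}\Phi\|^2,\qquad
 \|b^\dagger(f)\Phi\|^2=\|b(f)\Phi\|^2+\eps\|\omega^{1/2}f\|^2\|\Phi\|^2 .
\end{equation}
The first relation is the second quantization of Bessel's inequality
$\sum_i|\ip{e_i}{\omega^{1/2}u}|^2\le\|\omega^{1/2}u\|^2$. The second is the
commutation relation. In particular,
\begin{equation}\label{eq:B}
 \|b(f)\Phi\|\le\|f\|\,\|\Hf^{1/2}\Phi\|,\qquad
 \|B(f)\Phi\|\le2\|f\|\,\|\Hf^{1/2}\Phi\|+\sqrt\eps\,\|\omega^{1/2}f\|\,\|\Phi\|.
\end{equation}
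When $f$ depends on $X$, these operators act pointwise in $X$. We write
$\|\Psi\|_*^2=\ip{\Psi}{(\K+\Hf+1)\Psi}$.

In the rest of this section we consider cases (a) and (b). A single integer
$R\ge1$ will fix all scales. Let $\h_R\subset\h$ be the spectral subspace
$\{\omega\le R^2\}$ in case (a), and the space of functions supported in
$\{|k|\le R^2\}$ in case (b). In both cases $\|\omega^{1/2}f\|\le R\|f\|$ for
$f\in\h_R$. Let $g_R(x)$ be the part of $\omega^{-1/2}\lambda(x)$ in $\h_R$, and
set
\[
 G_R(X)=\sum_jg_R(x_j),\qquad
 q_\eps^R[\Psi]=\ip{\Psi}{(\K+\Hf+B(G_R))\Psi}.
\]
For $\eta\in\h_R$ we have $\HH_\eta=\K+2\Re\ip{\eta}{G_R}+\|\eta\|^2$.

\begin{lemma}[Cutoff]\label{lem:cut}
We have $\|G_R\|_\infty\le CR$ and
$|q_\eps[\Psi]-q^R_\eps[\Psi]|\le CR^{-1}\|\Psi\|_*^2$ for all $\Psi\in\Q$.
\end{lemma}

This is checked for each model in \S\ref{sec:models}.

\subsection{Stability and energy upper bound}

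By \eqref{eq:B}, $|\ip{\Psi}{B(G_R)\Psi}|\le CR\|\Psi\|\,\|\Psi\|_*$.
Lemma~\ref{lem:cut} with a large fixed $R$ then gives
\begin{equation}\label{eq:coer}
 q_\eps[\Psi]\ge\tfrac12\|\Psi\|_*^2-C\|\Psi\|^2 .
\end{equation}
For $z\in\D(\omega^{1/2})$, let $\Omega_z\in\F$ be the normalized coherent state
with $a_\eps(f)\Omega_z=\ip{f}{z}\Omega_z$. Then
$q_\eps[\psi\otimes\Omega_z]=\ip{\psi}{\HH_\eta\psi}$ with $\eta=\omega^{1/2}z$.
Such $\eta$ are dense in $\h$, and the right side is continuous in $\eta$. Hence
\begin{equation}\label{eq:upper}
 -C\le E_\eps\le\eqc\le\inf\sigma(\K).
\end{equation}

\subsection{Energy lower bound}\label{sec:lower}

Given a finite-dimensional subspace $V\subset\h_R$ with orthogonal projection
$\Pi$, let $q_\eps^V$ be the form $q_\eps^R$ with $G_R$ replaced by $\Pi G_R$.

\begin{lemma}[Finitely many modes]\label{lem:modes}
For all $\Psi\in\Q$ we have
$q_\eps^V[\Psi]\ge(\eqc-\eps R^2\dim V)\|\Psi\|^2$.
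\end{lemma}

\begin{proof}
Choose an orthonormal basis $(e_i)$ of $V$ such that
$\ip{\omega^{1/2}e_i}{\omega^{1/2}e_k}=\omega_i\delta_{ik}$. Then
$0<\omega_i\le R^2$, and the $(\eps\omega_i)^{-1/2}b(e_i)$ are annihilation
operators of independent oscillators. Write $\F=\F_V\otimes\F'$, where $\F_V$ is
the Fock space of these oscillators. For $\eta\in V$, let $|\eta\rangle\in\F_V$
be the normalized coherent state with $b(f)|\eta\rangle=\ip{f}{\eta}|\eta\rangle$
for $f\in V$. These states resolve the identity:
$\int_V|\eta\rangle\langle\eta|\,\dd\eta=1$ for a suitably normalized Lebesgue
measure.

Put $\Psi_\eta=\langle\eta|\Psi\in L^2(\R^{dN};\F')$. The map
$\Psi\mapsto(\Psi_\eta)_{\eta\in V}$ is an isometry and commutes with $\K$. For
$f\in V$ it turns $b^\dagger(f)$ into multiplication by $\ip{\eta}{f}$. Since
$\ip{\eta}{G_R}=\ip{\eta}{\Pi G_R}$ and $\|\eta\|^2=\sum_i|\ip{\eta}{e_i}|^2$,
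we obtain
\begin{align}
 \int_V\ip{\Psi_\eta}{\HH_\eta\Psi_\eta}\,\dd\eta
 &=\ip{\Psi}{\K\Psi}+2\Re\ip{\Psi}{b^\dagger(\Pi G_R)\Psi}
   +\sum_i\|b^\dagger(e_i)\Psi\|^2\notag\\
 &\le q_\eps^V[\Psi]+\eps R^2\dim V\,\|\Psi\|^2 ,\label{eq:avg}
\end{align}
where the inequality is \eqref{eq:b}. The left side is at least
$\eqc\|\Psi\|^2$, because $\HH_\eta\otimes1_{\F'}\ge\eqc$.
\end{proof}

\begin{lemma}[Choice of the modes]\label{lem:cells}
Let $\eps R^2\le1$, and let $U\subset\R^d$ be a union of $N$ open cubes of side
$R$, parallel to the axes. There is a subspace $V\subset\h_R$ with
$\dim V\le CR^{3d}$ such that
\[
 |q_\eps^R[\Psi]-q_\eps^V[\Psi]|\le CR^{-1}\|\Psi\|_*^2
\]
for every $\Psi\in\Q$ that vanishes outside $U^N$. The constants do not depend
on $U$.
\end{lemma}

\begin{proof}
Tile $\R^d$ by cubes of side $R^{-2}$. At most $N(R^3+1)^d$ of them meet $U$.
Let $V$ be spanned by the averages of $g_R$ over these cubes. Call a product of
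$N$ tiles a \emph{cell}. On a cell that meets $U^N$, the average of $G_R$ lies
in $V$, so $h=(1-\Pi)G_R$ has average zero there.

Let $\widetilde\Psi$ be the function that equals, on each cell, the average of
$\Psi$ over that cell. It is constant on cells and vanishes on those that miss
$U^N$. Since $B(h)$ is real-linear in $h$, we get
$\ip{\widetilde\Psi}{B(h)\widetilde\Psi}=0$. Therefore
\[
 q_\eps^R[\Psi]-q_\eps^V[\Psi]=\ip{\Psi}{B(h)\Psi}
 =\Re\ip{\Psi-\widetilde\Psi}{B(h)(\Psi+\widetilde\Psi)} .
\]
Poincar\'e's inequality on each cell gives
$\|\Psi-\widetilde\Psi\|\le\pi^{-1}R^{-2}\|\nabla\Psi\|$. Averaging is a
contraction that commutes with $\Hf$, and $h$ takes values in $\h_R$. So
\eqref{eq:B} and $\eps R^2\le1$ give
\[
 \|B(h)(\Psi+\widetilde\Psi)\|\le6\|h\|_\infty\|\Psi\|_*\le CR\|\Psi\|_* .
\]
Multiply the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in cases (a) and (b)]
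Let $R$ be the integer part of $\eps^{-1/(3d+3)}$, so that $\eps R^2\le1$. Fix a
real $\chi\in C_c^\infty((0,1)^{dN})$ with $\|\chi\|_2=1$, and set
$\chi_Y(X)=R^{-dN/2}\chi((X-Y)/R)$ for $Y\in\R^{dN}$. Let $\Psi\in\Q$ be a unit
vector. Lemmas~\ref{lem:modes} and~\ref{lem:cells} give, for every $Y$,
\[
 q_\eps^R[\chi_Y\Psi]\ge(\eqc-C\eps R^{3d+2})\|\chi_Y\Psi\|^2
 -CR^{-1}\|\chi_Y\Psi\|_*^2 .
\]
Now integrate over $Y$. Since $\int\chi_Y^2\,\dd Y=1$ and
$\int\chi_Y\nabla\chi_Y\,\dd Y=0$, we have the IMS formula
\[
 \int\|\nabla(\chi_Y\Psi)\|^2\,\dd Y=\|\nabla\Psi\|^2+R^{-2}\|\nabla\chi\|_2^2 .
\]
All other terms of $q_\eps^R$ and $\|\cdot\|_*^2$ act pointwise in $X$ and are
reproduced exactly. With Lemma~\ref{lem:cut} and $\|\Psi\|_*\ge1$, this yields
\[
 q_\eps[\Psi]\ge\eqc-C\eps R^{3d+2}-CR^{-1}\|\Psi\|_*^2 .
\]
If $q_\eps[\Psi]\le E_\eps+1$, then $\|\Psi\|_*\le C$ by \eqref{eq:coer} and
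\eqref{eq:upper}. Taking the infimum over such $\Psi$ gives
$E_\eps\ge\eqc-C\eps^{1/(3d+3)}$. The remaining claims are \eqref{eq:upper}.
\end{proof}

\begin{remark}[Potentials and statistics]\label{rem:stat}
The sign of $\W$ entered only through $\K\ge0$ and
$\|\nabla\Psi\|\le C\|\Psi\|_*$. After a shift of the energy, we may thus allow
a negative part whose form bound relative to $-\Delta$ is less than one. For
identical bosons or fermions, replace $\chi_Y(X)$ by
$\bigl(N!^{-1}\sum_{\sigma\in S_N}\chi_Y(\sigma X)^2\bigr)^{1/2}$, as in
\cite{LL,AH}. This function is symmetric and is supported in a set $U^N$. By the
Cauchy--Schwarz inequality its localization error is no larger. Since
$\Psi_\eta$ has the symmetry of $\Psi$, the rest of the proof is unchanged.
\end{remark}

\section{Concrete Models}\label{sec:models}

\subsection{The Nelson model}

\begin{proof}[Proof of Lemma~\ref{lem:cut} in case (a)]
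Let $G(X)=\sum_j\omega^{-1/2}\lambda(x_j)$. Then
$\|G_R\|_\infty\le\|G\|_\infty\le C$. Since $\omega^{-1/2}\le R^{-1}$ on
$\h_R^\perp$, we also have $\|G-G_R\|_\infty\le NR^{-1}\|\lambda\|_\infty$. Apply
\eqref{eq:B} to $q_\eps[\Psi]-q_\eps^R[\Psi]=2\Re\ip{\Psi}{b(G-G_R)\Psi}$.
\end{proof}

\subsection{The polaron model}\label{sec:polaron}

Set $\xi_R(x;k)=1_{\{|k|>R^2\}}\,ik|k|^{-2}\lambda(x;k)$, so that
$\lambda=g_R+\nabla_x\cdot\xi_R$. As usual \cite{LY,LT,CFO}, the form is defined
by moving this derivative onto the state:
\begin{equation}\label{eq:pol}
 q_\eps[\Psi]=q_\eps^R[\Psi]-2\Re\sum_j\ip{\nabla_j\Psi}{B(\xi_R(x_j))\Psi}.
\end{equation}
Integration by parts shows that the right side does not depend on $R$. The form
of $\HH_\eta$ is defined in the same way, with $2\Re\ip{\eta}{f}$ in place of
$B(f)$. Its last term vanishes if $\eta\in\h_R$.

\begin{proof}[Proof of Lemma~\ref{lem:cut} in case (b)]
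In polar coordinates, $\|g_R(x)\|^2=\alpha|\mathbb{S}^{d-1}|R^2$ and
$\|\xi_R(x)\|^2=\alpha|\mathbb{S}^{d-1}|R^{-2}$. By \eqref{eq:B} with
$\omega=1$, the last term of \eqref{eq:pol} is at most
$CR^{-1}\|\nabla\Psi\|\,\|\Psi\|_*$ in absolute value.
\end{proof}

\subsection{The Pauli--Fierz model}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case (c)]
Let $\Psi\in\Q$ be a unit vector and put $u(X)=\|\Psi(X)\|_\F$. Then $u\in H^1$,
and $\nabla u=0$ almost everywhere on $\{u=0\}$. The components of
$A_j=A_\eps(\lambda_j(x_j))$ are symmetric operators on $\F$. Hence, almost
everywhere,
\[
 u\nabla_ju=\Re\ip{\Psi}{\nabla_j\Psi}_\F
 =\Re\ip{\Psi}{(\nabla_j+ieA_j)\Psi}_\F .
\]
So $|\nabla_ju|\le\|(-i\nabla_j+eA_j)\Psi\|_\F$. Since $\Hf\ge0$, it follows that
$q_\eps[\Psi]\ge\ip{u}{\K u}\ge\inf\sigma(\K)$. The same computation with a real
vector field in place of $A_j$ gives $\HH_\eta\ge\inf\sigma(\K)$. As $\HH_0=\K$,
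we conclude that $\eqc=\inf\sigma(\K)\le E_\eps$.

For the upper bound, take the vacuum $\Omega_0$ and a normalized $\psi$:
\[
 q_\eps[\psi\otimes\Omega_0]=\ip{\psi}{\K\psi}
 +\eps\sum_j\frac{e^2}{2m_j}\int|\psi|^2\|\lambda_j(x_j)\|^2\,\dd X
 \le\ip{\psi}{\K\psi}+C\eps .
\]
Minimizing over $\psi$ completes the proof.
\end{proof}

\appendix
\section{Convergence of Approximate Ground States}\label{app}

The measure in Theorem~\ref{thm:states} will be a limit of the distributions of
the vectors $\Psi_\eta$. This anti-Wick construction is standard; compare
\cite{AN,FOR}.

We first extend two estimates to case (c). There we define $\h_R$ as in case
(a). We obtain $q_\eps^V$ from $q_\eps$ by replacing each
$g=\omega^{-1/2}\lambda_{j,l}$ with $\Pi g$. For $f\in V$, the coherent state
average of $(2\Re\ip{\eta}{f})^2$ is $B(f)^2+\eps\|\omega^{1/2}f\|^2$. Expanding
the kinetic energy, we see that \eqref{eq:avg} holds in all three models in the
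form
\begin{equation}\label{eq:avg2}
 \int_V\ip{\Psi_\eta}{\HH_\eta\Psi_\eta}\,\dd\eta
 \le q_\eps^V[\Psi]+C\eps R^2\dim V\,\|\Psi\|^2 .
\end{equation}
Also, for some $c>0$,
\begin{equation}\label{eq:coer2}
 q_\eps[\Psi]\ge c\|\Psi\|_*^2-C\|\Psi\|^2,\qquad
 \HH_\eta\ge c(\K+\|\eta\|^2)-C .
\end{equation}
In cases (a) and (b) these are \eqref{eq:coer} and its restriction to coherent
states. In case (c) they follow from \eqref{eq:B}, the bound
$\|\nabla_j\Psi\|\le\|(-i\nabla_j+eA_j)\Psi\|+\|eA_j\Psi\|$, and its classical
analogue.

\begin{proof}[Proof of Theorem~\ref{thm:states}]
We write $\eps$ for $\eps_n$. By \eqref{eq:coer2}, $\|\Psi_n\|_*\le C$. Choose an
orthonormal basis $(u_i)$ of $\h$ inside $\bigcup_R\h_R$. Let
$V_n=\operatorname{span}(u_1,\dots,u_{m_n})\subset\h_{R_n}$, with projection
$\Pi_n$. We let $m_n,R_n\to\infty$ so slowly that $\eps R_n^2m_n\to0$.

\emph{Step 1: projecting the coupling.} For $F\in L^\infty(\R^{dN};\h)$, the
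functions $r_n(X)=\|(1-\Pi_n)F(X)\|$ tend to zero pointwise and boundedly. Since
$(\K+1)^{-1/2}$ is compact, $r_n(\K+1)^{-1/2}\to0$ in norm. Thus
$\|r_n\Psi_n\|\to0$. We claim that
\begin{equation}\label{eq:proj}
 q_\eps^{V_n}[\Psi_n]\le q_\eps[\Psi_n]+o(1),
\end{equation}
after a change of $\Psi_n$ by $o(1)$ in norm in case (c).

In case (a) take $F=G$. The two forms differ by at most
$2\|r_n\Psi_n\|\,\|\Psi_n\|_*$. In case (b) take $F=G_R$ with $R$ fixed. The
difference of the forms is the interaction in \eqref{eq:pol}, with $1-\Pi_n$
applied to $G_R$ and $\xi_R$. It is $o(1)+O(R^{-1})$, and $R$ is arbitrary.

In case (c) let $F$ run over the finitely many functions
$g=\omega^{-1/2}\lambda_{j,l}(x_j)$. Set $S=(1+\tau_n\Hf)^{-1}$, where
$\tau_n\to0$ so slowly that $\tau_n^{-1/2}\|r_n\Psi_n\|\to0$ for each of them.
Then $\|\Psi_n-S\Psi_n\|^2\le C\tau_n$ and
$\|\Hf^{1/2}S\|\le\frac12\tau_n^{-1/2}$. As forms,
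\[
 [B(g),S]=\tau_nS[\Hf,B(g)]S
 =\eps\tau_nS\bigl(b^\dagger(\omega g)-b(\omega g)\bigr)S .
\]
Here $\omega g\in L^\infty$ by assumption, and $b(\cdot)$ is extended to $\h$ by
\eqref{eq:B}. So this commutator has norm at most $C\eps$. Again by \eqref{eq:B},
\[
 \|B((1-\Pi_n)g)S\Psi_n\|\le\tau_n^{-1/2}\|r_n\Psi_n\|+C\sqrt\eps R_n\to0 .
\]
Since $S$ is a contraction that commutes with $\nabla$, $\W$ and $\Hf$, we get
$q_\eps^{V_n}[S\Psi_n]\le q_\eps[\Psi_n]+o(1)$. We replace $\Psi_n$ by
$S\Psi_n/\|S\Psi_n\|$. This does not affect the limit in \eqref{eq:weyl} or the
bound on $\|\Psi_n\|_*$.

\emph{Step 2: compactness.} For $\eta\in V_n$, let $\gamma_\eta$ be the
normalized particle density matrix of $(\Psi_n)_\eta$. Let $\nu_n$ be the law of
$(\gamma_\eta,\eta)$ under $\|(\Psi_n)_\eta\|^2\dd\eta$, and put
$\mathcal{E}(\gamma,\eta)=\tr(\gamma\HH_\eta)\in[\eqc,\infty]$. By
\eqref{eq:avg2}, \eqref{eq:proj} and Theorem~\ref{thm:main},
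\[
 \limsup_n\int\mathcal{E}\,\dd\nu_n\le\eqc+\delta .
\]
Give the pairs the metric
$\|\gamma-\gamma'\|_1+\sum_i2^{-i}|\ip{u_i}{\eta-\eta'}|$. We claim that
$\mathcal{E}$ has compact sublevel sets.

Suppose that $\mathcal{E}(\gamma_k,\eta_k)$ is bounded. By \eqref{eq:coer2} and
the compactness of the resolvent, a subsequence has $\gamma_k\to\gamma$ in trace
norm and $\eta_k\rightharpoonup\eta$. In the Hilbert--Schmidt class,
$\gamma_k^{1/2}\to\gamma^{1/2}$ in norm, while $\nabla\gamma_k^{1/2}$ and
$\W^{1/2}\gamma_k^{1/2}$ converge weakly. For bounded $F$, the functions
$\Re\ip{\eta_k}{F(X)}$ converge pointwise and boundedly. Their products with
$\gamma_k^{1/2}$ therefore converge in norm. It follows that the interaction
converges in cases (a) and (b). All other terms, including the magnetic kinetic
energy in case (c), are squared norms of weakly convergent sequences. Hence
$\mathcal{E}(\gamma,\eta)\le\liminf\mathcal{E}(\gamma_k,\eta_k)$, and the claim
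follows.

By Markov's inequality the $\nu_n$ are tight. By Prokhorov's theorem a
subsequence converges weakly to a probability measure $\nu$. Lower
semicontinuity gives $\int\mathcal{E}\,\dd\nu\le\eqc+\delta$. If $\delta=0$,
this forces $\mathcal{E}=\eqc$ almost everywhere.

\emph{Step 3: the limit of Weyl operators.} For $f\in V_n$, the coherent state
average of $e^{2i\Re\ip{\eta}{f}}$ is
$e^{-\eps\|\omega^{1/2}f\|^2/2}e^{iB(f)}$. Thus \eqref{eq:weyl} holds when $f$
is a finite combination of the $u_i$. For $f,f'\in\D(\omega^{1/2})$, the Weyl
relations and \eqref{eq:B} give
\[
 \limsup_n\|(e^{iB(f)}-e^{iB(f')})\Psi_n\|
 \le\limsup_n\|B(f-f')\Psi_n\|\le C\|f-f'\| .
\]
The right side of \eqref{eq:weyl} is continuous in $f$, so \eqref{eq:weyl}
extends to all $f\in\D(\omega^{1/2})$.
\end{proof}

\begin{remark}[Fermions in the Pauli--Fierz model]
Fermi statistics lies outside the setting of Theorem~\ref{thm:main}, and the
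diamagnetic proof does not cover it. The method of \S\ref{sec:lower} does,
provided the functions $g=\omega^{-1/2}\lambda_{j,l}$ are uniformly continuous,
as they are for plane-wave form factors. Build $V$ from all of them as in
Lemma~\ref{lem:cells}. Then $\|(1-\Pi)g\|\le s_R$ on $U$, where $s_R\to0$
independently of $U$. By \eqref{eq:B}, for $\eps R^2\le1$,
\[
 |q_\eps[\Psi]-q_\eps^V[\Psi]|\le C(s_R+\sqrt\eps R)\|\Psi\|_*^2
\]
whenever $\Psi$ vanishes outside $U^N$. Use \eqref{eq:avg2} in place of
Lemma~\ref{lem:modes}, and localize as in Remark~\ref{rem:stat}. Letting
$\eps\to0$ and then $R\to\infty$ gives $\liminf E_\eps\ge\eqc$. The trial states
$\psi\otimes\Omega_z$ give $E_\eps\le\eqc+C\eps$.
\end{remark}

\end{document}
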